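\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pLR}{p\text{-}\mathrm{LR}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Br}{\mathcal{B}_{k}^{K}}

\begin{document}

\title[Restricted Lie-Rinehart cohomology and the Brauer group]
{Restricted Lie-Rinehart cohomology and the Brauer group: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16K50, 17B50, 17B56, 18C15}
\keywords{Brauer group, restricted Lie-Rinehart algebra, purely
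inseparable descent, Quillen-Barr-Beck cohomology.}

\begin{abstract}
Let $K/k$ be a finite purely inseparable extension of exponent $1$.
We give a short proof of the theorem of Dokas which identifies the
Brauer group of $K/k$ with the cotriple cohomology group
$H^{1}_{\pLR}(\Der_k(K),K)$. The isomorphism is defined directly at the
level of cocycles, and one descent lemma serves for both injectivity
and surjectivity. We use neither the theory of torsors nor
Hochschild's classification of regular extensions.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

For a finite extension of fields $K/k$, let $\Br$ be the group of
similarity classes of central simple $k$-algebras split by $K$. When
the extension is Galois, descent yields the classical isomorphism
\begin{equation}\label{galois}
\Br\simeq H^{2}(\mathrm{Gal}(K/k),K^{*})
\end{equation}
(see \cite[Ch.~X]{Se}). When it is purely inseparable of exponent $1$,
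there are no nontrivial automorphisms, and following Jacobson \cite{Ja}
one works with the restricted Lie algebra $\Der_k(K)$.

In that case Hochschild \cite{Ho} identified $\Br$ with a group of
\textit{regular extensions} of $\Der_k(K)$ by $K$. His result was
related to Amitsur cohomology by Rosenberg and Zelinsky \cite{RZ} and by
Berkson \cite{Ber}, and extended to rings by Yuan \cite{Yu}. A geometric
analogue appears in the work of Mundinger \cite{Mu}. Dokas \cite{Do}
introduced the Quillen-Barr-Beck cohomology of restricted Lie-Rinehart
algebras and obtained the counterpart of \eqref{galois}. His proof first
identifies $H^1$ with a group of extensions under Baer sum, by way of
Beck modules and the torsors of Duskin \cite{Du} and Glenn \cite{Gl}.
It then quotes Hochschild's theorem.

We replace both steps by one direct argument, modelled on the descent
proof of \eqref{galois}. Derivations of $K$ lift to the simple module of
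$K\otimes_k B$, and the failure of the lifts to form a representation
is a cocycle attached to the algebra $B$. Tensor products of modules
show that this construction is additive, so no group of extensions is
needed. To return from a cocycle to an algebra, we make the lifts of the
partial derivatives commute by a short induction, and then write down a
module by hand. This avoids enveloping algebras and the
Poincar\'e-Birkhoff-Witt theorem. Apart from the basic facts on simple
algebras and $p$-bases, we quote only the two formulas, due to Jacobson
and Hochschild, that underlie the definition of a restricted
Lie-Rinehart algebra.

Several ingredients have known sources. The regular extension attached
to a simple algebra is Hochschild's. Lemma~\ref{lifts} is a form of his
result that such extensions split as ordinary Lie algebra extensions
(see also \cite{Yu}). Lemma~\ref{descent} is the descent theorem of
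Jacobson and Cartier (see \cite{Ca}, and \cite[Ch.~9]{GS} for its use
with Brauer groups). Proposition~\ref{ext} is the elementary part of
Beck's interpretation of $H^1$ \cite{Be}; compare \cite[Lemma~2.1]{Do2}.
The module in Proposition~\ref{module} is the familiar one for a Weyl
algebra in characteristic $p$ \cite{Re}. All of these statements are
proved here. Our contribution is the direct route and the short proofs
along it.

In Section~1 we recall restricted Lie-Rinehart algebras and Beck
derivations. In Section~2 we recall the cohomology and pass from a
cocycle to a regular extension. In Section~3 we construct a module for
each regular extension and prove the descent lemma. In Section~4 we
prove \cite[Theorem~5.1]{Do}: for every finite purely inseparable
extension $K/k$ of exponent $1$ there is an isomorphism of groups
$$\Br\simeq H^{1}_{\pLR}(\Der_k(K),K).$$

\section{Restricted Lie-Rinehart algebras and Beck derivations}

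Throughout, $k$ is a field of characteristic $p>0$, $K/k$ is a finite
extension with $K^p\subset k$, and $L:=\Der_k(K)$. We fix a $p$-basis
$x_1,\dots,x_n$ of $K/k$, so that $[K:k]=p^n$, and put
$D_i:=\partial/\partial x_i$. The $D_i$ form a $K$-basis of $L$. They
commute, they satisfy $D_i^p=0$, and their common kernel is $k$.

\begin{definition}
A \textit{restricted Lie-Rinehart algebra} over $K$ is a $K$-vector
space $g$ with a structure of restricted Lie algebra over $k$ and a
$K$-linear restricted Lie homomorphism $\alpha:g\to L$, the
\textit{anchor}, such that
\begin{equation}\label{axioms}
[X,aY]=a[X,Y]+X(a)Y,\qquad
(aX)^{[p]}=a^pX^{[p]}+(aX)^{p-1}(a)X
\end{equation}
for $X,Y\in g$ and $a\in K$. Here $X^j(a)$ means $\alpha(X)^j(a)$.
\textit{Morphisms} are $K$-linear restricted Lie homomorphisms which
commute with the anchors. The resulting category $\pLR(K)$ has $L$ as a
terminal object.
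\end{definition}

\begin{remark}\label{basis}
A $K$-linear map which commutes with the anchors is a morphism as soon
as it preserves the brackets and $p$-th powers of the elements of a
$K$-basis. Indeed, by \eqref{axioms} it then preserves all brackets, and
the $p$-th powers of multiples of basis elements. Sums are covered by
Jacobson's formula, which expresses $(X+Y)^{[p]}-X^{[p]}-Y^{[p]}$ in
terms of brackets.
\end{remark}

\begin{definition}
An object $E$ of $\pLR(K)$ \textit{contains the scalars} if $K$ is given
as a $K$-subspace of $E$, killed by the anchor, with $[X,a]=X(a)$ and
$a^{[p]}=a^p$ for $X\in E$ and $a\in K$. If in addition
$0\to K\to E\to L\to 0$ is exact, we call $E$ a \textit{regular
extension}.
\end{definition}

If $E$ contains the scalars, then $K$ is an abelian ideal of $E$. Hence,
using Jacobson's formula for the second line,
\begin{equation}\label{shift}
\begin{aligned}
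{}[X+a,Y+b]&=[X,Y]+X(b)-Y(a),\\
(X+a)^{[p]}&=X^{[p]}+X^{p-1}(a)+a^p
\end{aligned}
\end{equation}
for $X,Y\in E$ and $a,b\in K$.

\begin{example}
Let $V\neq0$ be a $K$-vector space. We regard $K$ as a subring of
$\End_k(V)$ and put
$$\cD(V):=\{u\in\End_k(V) : [u,K]\subset K\}.$$
With the commutator, the $p$-th power, left multiplication by $K$ and
the anchor $u\mapsto[u,-]|_K$, this is an object of $\pLR(K)$ which
contains the scalars. The only axiom that is not immediate is the second
one in \eqref{axioms}. It is Hochschild's formula \cite[Lemma~1]{Ho}: in
an associative ring of characteristic $p$, if $C$ is a commutative
subring and $[u,C]\subset C$, then
$(au)^p=a^pu^p+(\ad au)^{p-1}(a)\,u$ for $a\in C$.
\end{example}

In particular $\cD(K)=K\oplus L$, with the operations \eqref{shift}.
This is the semi-direct product $K\rtimes L$, that is, the Beck
$L$-module denoted by $K$ in the theorem.

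\begin{definition}
For $g\in\pLR(K)$, the group $\Der_p(g,K)$ of \textit{Beck derivations}
consists of the $K$-linear maps $z:g\to K$ such that
$$z([X,Y])=X(z(Y))-Y(z(X)),\qquad z(X^{[p]})=X^{p-1}(z(X))+z(X)^p.$$
\end{definition}

\begin{lemma}\label{twist}
Suppose that $E$ contains the scalars. Let $\rho:g\to E$ be a morphism
and $z:g\to K$ a $K$-linear map. Then $\rho+z$ is a morphism if and only
if $z\in\Der_p(g,K)$.
\end{lemma}

\begin{proof}
The map $\rho+z$ is $K$-linear and commutes with the anchors. By
\eqref{shift}, the two conditions on $z$ say precisely that it preserves
brackets and $p$-th powers.
\end{proof}

Taking $E=K\rtimes L$ and $\rho=\alpha$, we see that $\Der_p(g,K)$ is
the group of morphisms from $g$ to the Beck module $K\rtimes L$.

\section{Quillen-Barr-Beck cohomology in degree $1$}

Let $\mathrm{Vect}/L$ be the category of $k$-vector spaces equipped with
a linear map to $L$. The forgetful functor
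$\mathcal V:\pLR(K)\to\mathrm{Vect}/L$ has a left adjoint $F$, because
the structure being forgotten is given by operations and identities. We
need only the universal property of $F$. Let $G:=F\mathcal V$ be the
associated cotriple, with counit $\epsilon$, and put $G_m:=G^{m+1}L$ for
$m\geq-1$. The face maps
$$d_i:=G^i\epsilon\, G^{m-i}:G_m\to G_{m-1}\qquad(0\leq i\leq m)$$
are morphisms. Their alternating sum $d:=\sum_i(-1)^id_i$ is $K$-linear
and satisfies $dd=0$.

\begin{definition}[{\cite[Definition~4.1]{Do}}]
The groups $H^*_{\pLR}(L,K)$ are the cohomology groups of the complex
$(\Der_p(G_m,K))_{m\geq0}$ with differential $z\mapsto zd$. Thus
$$H^1_{\pLR}(L,K)=
\frac{\{z\in\Der_p(G_1,K) : zd=0\}}{\{yd : y\in\Der_p(G_0,K)\}}.$$
\end{definition}

The unit of the adjunction gives $k$-linear maps $h:G_{m-1}\to G_m$
which commute with the anchors. The triangle identity gives $d_0h=\id$,
and naturality gives $d_{i+1}h=hd_i$. So $h$ is a contracting homotopy,
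and the sequence
\begin{equation}\label{exact}
G_2\xrightarrow{d}G_1\xrightarrow{d}G_0\xrightarrow{d}L\to0
\end{equation}
is exact. The map $G_0\to L$ is the anchor. We denote its kernel by $R$,
so that $R=dG_1$.

\begin{proposition}\label{ext}
For every nonzero $1$-cocycle $z$ there are a regular extension $E$ and
a morphism $q:G_0\to E$ such that $qd=z$.
\end{proposition}

\begin{proof}
By \eqref{exact} we have $z=\phi d$ for a $K$-linear map $\phi:R\to K$,
which is nonzero and hence surjective. Let $X\in G_0$ and $r\in R$. Then
$d_0hX=X$, $d_0hr=r$ and $d_1hr=hd_0r=0$. Since $d_0$ and $d_1$ are
morphisms, it follows that
$$d(hr)=r,\qquad d[hX,hr]=[X,r],\qquad d\big((hr)^{[p]}\big)=r^{[p]}.$$
Apply $\phi$. As $z$ is a Beck derivation and $hr$ has anchor zero, we
obtain
$$\phi([X,r])=X(\phi(r)),\qquad \phi(r^{[p]})=\phi(r)^p.$$
Therefore the $K$-subspace $\ker\phi$ is a restricted ideal of $G_0$,
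and $E:=G_0/\ker\phi$ is a regular extension once $R/\ker\phi$ is
identified with $K$ by $\phi$. Take for $q$ the quotient map.
\end{proof}

\section{Restricted modules and descent}

We first show that every regular extension acts on a finite-dimensional
space. The point is to choose good lifts of the $D_i$.

\begin{lemma}\label{lifts}
A regular extension $E$ contains pairwise commuting elements
$u_1,\dots,u_n$ such that $\alpha(u_i)=D_i$ and $b_i:=u_i^{[p]}\in k$.
\end{lemma}

\begin{proof}
Suppose that $u_1,\dots,u_{m-1}$ have been found, where $m\geq1$. The
operators $\theta_i:=[u_i,-]$ on $E$ commute, and
$\theta_i^p=[b_i,-]=0$ because $b_i\in k$. Choose $v\in E$ with anchor
$(-1)^{m-1}(x_1\cdots x_{m-1})^{p-1}D_m$ and put
$$u:=\theta_1^{p-1}\cdots\theta_{m-1}^{p-1}(v).$$
Then $u$ commutes with $u_1,\dots,u_{m-1}$. Its anchor is $D_m$, since
$[D_i,fD_m]=D_i(f)D_m$ for $f\in K$ and $(p-1)!=-1$.

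The element $c:=u^{[p]}$ has anchor $D_m^p=0$, so it lies in $K$. It
commutes with $u_1,\dots,u_{m-1}$ and with $u$, which means that
$D_i(c)=0$ for $i\leq m$. Hence $a:=x_m^{p-1}c$ satisfies $D_i(a)=0$ for
$i<m$ and $D_m^{p-1}(a)=-c$. Put $u_m:=u+a$. By \eqref{shift}, this
element commutes with $u_1,\dots,u_{m-1}$, and
$u_m^{[p]}=c-c+a^p\in k$.
\end{proof}

\begin{proposition}\label{module}
For every regular extension $E$ there are a finite-dimensional
$K$-vector space $V\neq0$ and a morphism $\pi:E\to\cD(V)$ which is the
identity on $K$.
\end{proposition}

\begin{proof}
With $u_i$ and $b_i$ as in Lemma~\ref{lifts}, let
$$V:=K\otimes_k k[t_1,\dots,t_n]/(t_1^p-b_1,\dots,t_n^p-b_n).$$
Let $D_i$ act on the first factor and $t_i$ by multiplication on the
second. The operators $D_i+t_i\in\cD(V)$ commute, have anchors $D_i$,
and satisfy $(D_i+t_i)^p=D_i^p+t_i^p=b_i$. Now $1,u_1,\dots,u_n$ is a
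$K$-basis of $E$. By Remark~\ref{basis}, the $K$-linear map with
$\pi(1)=1$ and $\pi(u_i)=D_i+t_i$ is a morphism.
\end{proof}

The next lemma takes the place of Galois descent for vector spaces.

\begin{lemma}\label{descent}
Let $W$ be a finite-dimensional $K$-vector space, and let
$\nabla_1,\dots,\nabla_n$ be commuting $k$-linear operators on $W$ such
that
$$\nabla_i^p=0,\qquad \nabla_i(aw)=D_i(a)w+a\nabla_i(w)
\quad(a\in K,\ w\in W).$$
If $W_0:=\bigcap_i\ker\nabla_i$, then $K\otimes_kW_0\to W$ is bijective.
\end{lemma}

\begin{proof}
If the map is not injective, take a shortest nontrivial relation
$\sum_ja_jw_j=0$ with $a_j\in K$ and with $w_j\in W_0$ independent over
$k$. We may assume $a_1=1$. Applying $\nabla_i$ gives a shorter
relation, so $D_i(a_j)=0$ for all $i,j$. Then all the $a_j$ lie in $k$,
a contradiction.

An operator with zero $p$-th power on a space of dimension $N$ has a
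kernel of dimension at least $N/p$. Apply this successively to
$\nabla_i$ on $\bigcap_{j<i}\ker\nabla_j$. We get
$\dim_kW_0\geq p^{-n}\dim_kW=\dim_KW$, so the injective map is
bijective.
\end{proof}

\section{Brauer group and cohomology}

Let $B$ be a central simple $k$-algebra split by $K$, and let $V$ be a
simple left $K\otimes_kB$-module. It is unique up to isomorphism, and
$K\otimes_kB=\End_K(V)$. The elements of $\cD(V)$ which commute with $B$
form a subobject $\cD_B(V)$ containing the scalars. By a
\textit{connection} for $B$ we mean a morphism $\rho:G_0\to\cD_B(V)$.

\begin{proposition}\label{delta}
Connections exist. As $\rho$ runs through the connections for $B$, the
map $\rho d$ runs through all the cocycles in a single class
$\delta(B)\in H^1_{\pLR}(L,K)$. This defines a group homomorphism
$\delta:\Br\to H^1_{\pLR}(L,K)$.
\end{proposition}

\begin{proof}
Write $V=(K\otimes_kB)e$ with $e$ an idempotent. For $D\in L$, the
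operator
$$s(D):v\longmapsto\big((D\otimes1)(v)\big)e$$
on $V$ commutes with $B$ and satisfies $[s(D),a]=D(a)$. So $s$ is a
linear section of the anchor of $\cD_B(V)$. By the universal property of
$G_0=F\mathcal VL$, it extends to a connection.

An element of $\cD_B(V)$ with anchor zero commutes with
$K\otimes_kB=\End_K(V)$, and so lies in $K$. Hence, by
Lemma~\ref{twist}, any two morphisms $g\to\cD_B(V)$ differ by a Beck
derivation. In particular $\rho d=\rho d_0-\rho d_1$ belongs to
$\Der_p(G_1,K)$, and it is a cocycle because $dd=0$. By the same lemma,
the connections for $B$ are exactly the maps $\rho+y$ with
$y\in\Der_p(G_0,K)$. Since $(\rho+y)d=\rho d+yd$, the second assertion
follows.

Let $B'$ be another such algebra, with simple module $V'$ and connection
$\rho'$. Then $V\otimes_KV'$ is the simple module for $B\otimes_kB'$.
For $X\in G_0$, the operator
$$\rho''(X):=\rho(X)\otimes1+1\otimes\rho'(X)$$
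passes from $V\otimes_kV'$ to $V\otimes_KV'$, because $\rho(X)$ and
$\rho'(X)$ have the same anchor $\alpha(X)$. On the quotient it has
anchor $\alpha(X)$, commutes with $B\otimes_kB'$, and is $K$-linear in
$X$. Operators on different factors of $V\otimes_kV'$ commute, so
$\rho''$ preserves brackets and $p$-th powers. Thus $\rho''$ is a
connection with $\rho''d=\rho d+\rho'd$, and
$$\delta(B\otimes_kB')=\delta(B)+\delta(B').$$

Finally, for $B=M_m(k)$ let $G_0$ act through its anchor on each
coordinate of $V=K^m$. This is a connection which vanishes on $R=dG_1$,
so $\delta(M_m(k))=0$. Therefore $\delta$ is constant on similarity
classes and induces a homomorphism on $\Br$.
\end{proof}

\begin{theorem}\label{main}
For every finite purely inseparable extension $K/k$ of exponent $1$,
the map $\delta$ is an isomorphism of groups
$$\Br\simeq H^1_{\pLR}(\Der_k(K),K).$$
\end{theorem}

\begin{proof}
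\textit{Injectivity.} Suppose that $\delta(B)=0$. By
Proposition~\ref{delta} there is a connection with $\rho d=0$. By
\eqref{exact} it factors through a morphism $L\to\cD_B(V)$. The images
of $D_1,\dots,D_n$ satisfy the hypotheses of Lemma~\ref{descent} on $V$.
So $V=K\otimes_kV_0$, where their common kernel $V_0$ is stable under
$B$. After extension of scalars to $K$, the homomorphism
$B\to\End_k(V_0)$ becomes the isomorphism $K\otimes_kB\to\End_K(V)$.
Hence $B\simeq\End_k(V_0)$, and the class of $B$ is trivial.

\textit{Surjectivity.} Let $z$ be a $1$-cocycle, which we may assume to
be nonzero. Take $q:G_0\to E$ as in Proposition~\ref{ext}, $u_i$ and
$b_i$ as in Lemma~\ref{lifts}, and $\pi:E\to\cD(V)$ as in
Proposition~\ref{module}. Since $[\pi(u_i),K]\subset K$, the operators
$\nabla_i:=[\pi(u_i),-]$ preserve $\End_K(V)$. On this space they
commute and satisfy
$$\nabla_i^p=[b_i,-]=0,\qquad\nabla_i(aT)=D_i(a)T+a\nabla_i(T).$$
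Their common kernel $B$ is a $k$-subalgebra of $\End_K(V)$, and
Lemma~\ref{descent} gives $K\otimes_kB=\End_K(V)$. So $B$ is central
simple and split by $K$, with simple module $V$. It commutes with
$\pi(E)=K+\sum_iK\pi(u_i)$. Therefore $\pi q$ is a connection for $B$,
and $\pi qd=\pi z=z$. Thus $\delta(B)$ is the class of $z$.
\end{proof}

\begin{remark}
The algebra $B$ found in the last step is explicit. It contains the
operators $t_i$ and $y_i:=x_i+\partial/\partial t_i$ on the module $V$
of Proposition~\ref{module}. The $t_i$ and $\partial/\partial t_i$
generate $\End_K(V)$ over $K$, so the $t_i$ and $y_i$ generate $B$ over
$k$. Since $\dim_kB=p^{2n}$, we obtain
$$B\simeq\bigotimes_{i=1}^n
k\langle y,t\rangle/(y^p-x_i^p,\ t^p-b_i,\ yt-ty-1).$$
This recovers the classical fact, due to Albert \cite[Ch.~VII]{Al}, that
every class in $\Br$ is represented by a tensor product of $n$ algebras
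of degree $p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.~A. Albert, \textit{Structure of algebras}, Amer. Math.
Soc. Colloq. Publ. 24, 1939.

\bibitem{Be} J.~M. Beck, \textit{Triples, algebras and cohomology},
Ph.D. thesis, Columbia University, 1967; Repr. Theory Appl. Categ. 2
(2003).

\bibitem{Ber} A.~J. Berkson, \textit{On Amitsur's complex and restricted
Lie algebras}, Trans. Amer. Math. Soc. 109 (1963), 430--443.

\bibitem{Ca} P.~Cartier, \textit{Questions de rationalit\'e des
diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France 86
(1958), 177--251.

\bibitem{Do} I.~Dokas, \textit{Cohomology of restricted Lie-Rinehart
algebras and the Brauer group}, arXiv:1110.3007.

\bibitem{Do2} I.~Dokas, \textit{Torsors and the Quillen-Barr-Beck
cohomology for restricted Lie algebras}, arXiv:1305.1637.

\bibitem{Du} J.~Duskin, \textit{Simplicial methods and the
interpretation of ``triple'' cohomology}, Mem. Amer. Math. Soc. 163
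(1975).

\bibitem{GS} P.~Gille and T.~Szamuely, \textit{Central simple algebras
and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Gl} P.~Glenn, \textit{Realization of cohomology classes in
arbitrary exact categories}, J. Pure Appl. Algebra 25 (1982), 33--105.

\bibitem{Ho} G.~Hochschild, \textit{Simple algebras with purely
inseparable splitting fields of exponent $1$}, Trans. Amer. Math. Soc.
79 (1955), 477--489.

\bibitem{Ja} N.~Jacobson, \textit{Galois theory of purely inseparable
fields of exponent one}, Amer. J. Math. 66 (1944), 645--648.

\bibitem{Mu} J.~Mundinger, \textit{Quantization of restricted Lagrangian
subvarieties in positive characteristic}, arXiv:2106.09912.

\bibitem{Re} P.~Revoy, \textit{Alg\`ebres de Weyl en caract\'eristique
$p$}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 225--228.

\bibitem{RZ} A.~Rosenberg and D.~Zelinsky, \textit{On Amitsur's
complex}, Trans. Amer. Math. Soc. 97 (1960), 327--356.

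\bibitem{Se} J.-P. Serre, \textit{Local fields}, Grad. Texts in Math.
67, Springer, 1979.

\bibitem{Yu} S.~Yuan, \textit{Central separable algebras with purely
inseparable splitting rings of exponent one}, Trans. Amer. Math. Soc.
153 (1971), 427--450.

\end{thebibliography}

\end{document}
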